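# Oblique Bessel processes: well-posedness, an exact corner criterion, and the limit of pathwise uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Brownian motion in an orthant with an oblique repulsion of order 1/distance from each face. For nondegenerate noise, in every dimension, the equation is weakly well posed exactly when the interaction matrix is completely-S. In the quadrant, with interaction matrix $\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}$, the solution is strong and pathwise unique when $\beta\gamma/\alpha\delta\ge-1$, and the constant $-1$ is optimal. We also give an explicit necessary and sufficient condition for hitting the corner.

## 1. Introduction

Let $S=[0,\infty)^d$, let $R$ be a matrix with columns $R_j$ and positive diagonal, and let $W$ be a Brownian motion with covariance $\Sigma$. A *solution* from $z\in S$ is a continuous $S$-valued process, adapted to a filtration in which $W$ is Brownian, such that
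$$Z_t=z+W_t+\sum_{j=1}^dR_j\int_0^t\frac{ds}{Z^j_s},\tag{1}$$
with all integrals finite (and $1/0=\infty$). We write $\mathcal L$ for the generator and $T_r=\inf\{t\ge0:|Z_t|=r\}$. The equation has Brownian scaling. When $d=2$ we write
$$Z=(X,Y),\qquad R=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},\qquad \Sigma=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix}.$$

The matrix $R$ is *completely-S* if each principal submatrix maps some positive vector to a positive vector. This property is invariant under transposition [RW]. For $d=2$ it means that $\beta\ge0$, or $\gamma\ge0$, or $\beta\gamma<\alpha\delta$.

### Previous results

When the drift derives from a convex potential, (1) falls under the theory of multivalued equations (see [CL]). For oblique repulsion, the best results I know are those of Lépingle [L], for $d=2$:

- His Theorem 8 gives sufficient conditions for avoiding the corner. His only example of hitting it has $\rho=1$.
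- For $\beta,\gamma\ge0$, under one of those conditions, there is a unique solution from $z\ne0$ and a solution from $0$. The latter is unique if $\beta\gamma\le\alpha\delta$ (Theorem 11). The case $\beta\gamma>\alpha\delta$ is left open (Remark 12).
- For $\beta\gamma<0$, again under such a condition, there is a unique solution from $z\neq0$ (Theorem 13).
- For $\beta,\gamma\le0$, existence and uniqueness are settled completely (Theorem 14).

For *reflected* Brownian motion, weak well-posedness is due to Taylor and Williams [TW] and the corner criterion to Varadhan and Williams [VW]. Examples of pathwise non-uniqueness are due to Bass and Burdzy [BB]. Those theorems do not cover (1).

### New results

**Theorem 1.** Let $d\ge1$.

(a) If $R$ is completely-S, then (1) has a weak solution for every $\Sigma$ and every $z\in S$.

(b) Let $\Sigma$ be positive definite. Solutions exist from every $z\in S$ if and only if $R$ is completely-S. In that case the solution is unique in law from every point, including $0$. The laws form a strong Markov family, weakly continuous in $z$.

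**Theorem 2.** Let $d=2$ and let $R$ be completely-S. There is a pathwise unique strong solution from every $z\in S$ if
$$|\rho|<1\quad\text{and}\quad\beta\gamma\ge-\alpha\delta.$$
The same holds for every $\rho\in[-1,1]$ if $|\beta\gamma|\le\alpha\delta$. For all parameters, pathwise uniqueness holds up to $T_0$.

Neither theorem assumes that the corner is avoided. Theorem 2 answers the question in [L, Remark 12] for nondegenerate noise.

For $d=2$, $-1\le\rho<1$ and $u\in[0,1]$, put $q(u)=1-2(1+\rho)u(1-u)>0$. Let $m$ be the probability density on $[0,1]$ proportional to
$$u^{2\alpha}(1-u)^{2\delta}q(u)^{-\alpha-\delta}\exp\Big(2\big[\beta-\gamma+\rho(\alpha-\delta)\big]\int_0^u\frac{dv}{q(v)}\Big),$$
and set
$$\Lambda=\int_0^1\Big(\frac{\alpha+\gamma}{u}+\frac{\beta+\delta}{1-u}-1-\rho\Big)m(u)\,du .$$

**Theorem 3.** Let $d=2$ and $-1\le\rho<1$. Every solution from $z\ne0$ satisfies the following almost surely.

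(a) $T_0<\infty$ if $\Lambda<0$, and $T_0=\infty$ if $\Lambda\ge0$.

(b) If $\Lambda>0$, then $|Z_t|\to\infty$. If $\Lambda=0$ and $|\rho|<1$, then $\liminf|Z_t|=0$ and $\limsup|Z_t|=\infty$.

(c) $X$ has a zero in $(0,T_0)$ if and only if $\alpha<1/2$. The same holds for $Y$ and $\delta$.

For example, if $\rho=0$, $\alpha=\delta$ and $\beta=\gamma$, the corner is avoided exactly when
$$\beta\ge-\Gamma(\alpha+\tfrac12)^2/\Gamma(\alpha)^2.\tag{2}$$
At $\alpha=1/2$ the threshold is $-1/\pi$. The sufficient condition of [L] is $\beta\ge-1/4$.

**Theorem 4.** Let $d=2$, $\rho=0$, $0<a<b$ and $\log(ab)>\frac\pi2(b-a)$. Let $R=\varepsilon R_0$, where $R_0=\begin{pmatrix}1&a\\-b&1\end{pmatrix}$. For all small $\varepsilon>0$ and every starting point, pathwise uniqueness fails and there is no strong solution.

Here $\beta\gamma/\alpha\delta=-ab$. Taking $b-a$ small, this can be any number below $-1$. So the constant in Theorem 2 is optimal.

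I do not decide pathwise uniqueness from the corner for every matrix with $\beta\gamma<-\alpha\delta$. Degenerate noise is covered only as stated.

The proofs use the Girsanov and Yamada–Watanabe theorems, the interior Harnack inequality, and the standard conditioning, concatenation and measurable selection results for martingale problems [SV, Chapters 6 and 12]. Positive constants $c,C$ may change from line to line, and $\mathbf 1=(1,\dots,1)$.

## 2. Existence

Let $R$ be completely-S. For each nonempty $I\subset\{1,\dots,d\}$, choose a linear form $\ell_I(x)=\sum_{i\in I}v_i^Ix_i$ with $v^I_i\ge1$ and $\ell_I(R_j)\ge3$ for $i,j\in I$. Let $A\ge1$ bound all the numbers $v_i^I$, $|\ell_I(R_j)|$ ($1\le j\le d$) and $\operatorname{Var}\ell_I(W_1)$. Put
$$\nu=\frac1{2A},\qquad A'=A^2(Ad+2),\qquad K=dA',\qquad \Phi(x)=\frac1{1-\nu}\sum_IK^{|I|}\ell_I(x)^{1-\nu}.$$

**Lemma 5.** For $\theta\ge0$ and $x\in(0,\infty)^d$,
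$$\mathcal L[\Phi(\cdot+\theta\mathbf 1)](x)\ge\sum_i(x_i+\theta)^{-1-\nu}.$$

*Proof.* Evaluate each $\ell_I$ at $x+\theta\mathbf 1$, and put $P_I=\ell_I^{-\nu}\sum_{i\in I}1/x_i$. Then $\ell_I^{-1-\nu}\le P_I$, so
$$\frac{\mathcal L\ell_I^{1-\nu}}{1-\nu}\ge2P_I-\sum_{j\notin I}\frac{A\ell_I^{-\nu}}{x_j}.$$
If $x_j\ge Ad\,\ell_I$, the $j$-th term of the sum is at most $P_I/d$. Otherwise, since $\theta\le\ell_I$, we have $\ell_{I\cup\{j\}}\le A(Ad+2)\ell_I$, and the term is at most $A'P_{I\cup\{j\}}$. So the right side is at least $P_I-A'\sum_{j\notin I}P_{I\cup\{j\}}$.

Sum with weights $K^{|I|}$. Every $P_I$ receives a nonnegative coefficient, and singletons receive $K\ge A$. ∎

For $0\le\eta\le1$, an *$\eta$-solution* is an $S$-valued process satisfying (1) with an extra term $\eta N_t\mathbf 1$. Here $N$ is an adapted counting process that jumps only when $\min_iZ^i_{t-}\le\eta$. A $0$-solution is a solution.

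**Lemma 6.** Every $\eta$-solution satisfies $EG_t\le C(1+|z|+t)$, where
$$G_t=\sum_i\int_0^t(Z_s^i)^{-1-\nu}ds+\eta^{1-\nu}N_t .$$
If $Z^n$ are $\eta_n$-solutions from $z_n\to z$ and $\eta_n\to0$, then $(Z^n,W^n)$ is tight, and every limit is a solution from $z$. The same holds jointly for pairs driven by one Brownian motion.

*Proof.* The function $\Phi$ is increasing in each coordinate, and each jump increases it by at least $c\eta^{1-\nu}$. Let $\tau$ be the minimum of $t$ and the first time $|Z|+N\ge k$. Apply Itô's formula to $\Phi(Z+\theta\mathbf 1)$ and let $\theta\downarrow0$. This gives $cEG_\tau\le E\Phi(Z_\tau)<\infty$.

The equation gives $|Z_\tau|\le|z|+|W_\tau|+C(t+G_\tau)$. Since $\Phi(x)=o(|x|)$ at infinity, the term $EG_\tau$ can be absorbed on the left. Letting $k\to\infty$ proves the bound.

Thus $\eta_nN^n_t\to0$ in $L^1$. By Hölder's inequality, the integrals $\int_0^\cdot ds/Z^{n,i}_s$ are bounded in probability in a Hölder norm. This gives tightness.

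Realize a convergent subsequence almost surely, with locally uniform convergence. By Fatou's lemma, $1/Z^{n,i}$ is almost surely bounded in $L^{1+\nu}[0,t]$ along a further random subsequence. It converges pointwise to $1/Z^i$, so the integrals converge to $\int_0^\cdot ds/Z^i_s$ by uniform integrability. Independence of the increments of $W$ from the joint past passes to the limit. ∎

*Proof of Theorem 1(a).* Start at $z+2\eta\mathbf 1$. Solve (1) in $[\eta,\infty)^d$, where the drift is Lipschitz, and add $\eta\mathbf 1$ whenever a coordinate reaches $\eta$. The stopped estimate in the proof of Lemma 6 shows that the jumps do not accumulate. Now let $\eta\to0$. ∎

*Necessity in Theorem 1(b).* Suppose $R$ is not completely-S. By the theorem of the alternative, there are a set $I$ and a nonzero $v\ge0$ supported on $I$ with $v\cdot R_j\le0$ for $j\in I$. Take $z_i=0$ on $I$ and $z_i=1$ elsewhere. A solution would satisfy $0\le v\cdot Z_t\le v\cdot W_t+Ct$ for all small $t$, which is impossible. ∎

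We record three estimates. For $\ell=\ell_{\{1,\dots,d\}}$, the drift of $\ell(Z)$ is at least $\sum_i1/Z^i$. By optional stopping, every solution with $|z|\le r$ satisfies
$$E\int_0^{T_r}\sum_i\frac{ds}{Z^i_s}\le Cr,\qquad ET_r\le Cr^2,\qquad P(T_r<T_0)\ge c\,\frac{|z|}r.\tag{3}$$

## 3. Uniqueness in law

The plan is that of [TW]: induction on the dimension, then a ratio limit theorem at the vertex. Related ratio arguments appear in [BP] and [CK]. Here (3) and the interior Harnack inequality provide the required estimates.

Let $\Sigma$ be positive definite and $R$ completely-S. By Lemma 6, the solution laws with starting point in a compact set form a compact set. So a solution can be selected measurably in $z$. For $d=1$ the drift is decreasing, which gives pathwise uniqueness. Assume uniqueness in law in dimension $d-1$.

### Step 1. The law up to $T_0$ is unique

Let $z\ne0$, let $z_j$ be its largest coordinate, and let $I$ be the set of the other indices. Put $\tau=1\wedge\inf\{t:Z^j_t\le z_j/2\}$. By Girsanov's theorem,
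$$\tilde W_t=W_t+R_j\int_0^{t\wedge\tau}ds/Z^j_s$$
is Brownian under an equivalent measure. Up to $\tau$, the process $Z^I$ solves the $(d-1)$-dimensional equation driven by $\tilde W^I$.

Write $\tilde W^j=w\cdot\tilde W^I+V$, with $V$ a Brownian motion independent of $\tilde W^I$. After $\tau$, continue $Z^I$ as a solution of the smaller equation, and continue $V$ independently.

Let $f$ be a deterministic step function of compact support. Tilting by the stochastic exponential of $\int f\,dV$ leaves $\tilde W^I$ Brownian. By induction it leaves the law of $Z^I$ unchanged. These exponentials are total in $L^2(\sigma(V))$, so $Z^I$ is independent of $V$.

The path $Z_{\cdot\wedge\tau}$ and the Girsanov density are functionals of $(Z^I,V)$. Hence the original law of $Z_{\cdot\wedge\tau}$ is determined. Now iterate. By continuity of paths, the successive stopping times increase to $T_0$.

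Write $P_x$ for the unique law stopped at $T_0$. These laws are strong Markov and scale invariant.

### Step 2. A ratio limit theorem

Call $u$ *$r$-harmonic* if $u(x)=E_x[f(Z_{T_r});T_r<T_0]$ for $|x|\le r$, with $f$ bounded and Borel. Such a function is $r'$-harmonic for $r'<r$. It solves $\mathcal Lu=0$ in the interior, where Harnack's inequality applies with scale-invariant constants.

Put $e=\mathbf 1/\sqrt d$ and $K_\eta=\{x\in S:\min_ix_i\ge\eta|x|\}$. Let $\tau_\eta\le T_0$ be the entrance time of $K_\eta$. For $|x|=1$, the first bound in (3) gives $E_x[\tau_\eta\wedge T_2]\le C\eta$. By tightness, $P_x(T_{1/2}\wedge T_2\le t)\to0$ as $t\to0$, uniformly in $|x|=1$. Therefore
$$\lim_{\eta\to0}\ \sup_{|x|=1}P_x(T_{1/2}\wedge T_2\le\tau_\eta)=0.\tag{4}$$
Stopping at $\tau_\eta$ for a small fixed $\eta$ and applying Harnack's inequality gives
$$u(x)\ge c\,u(re)\qquad\text{if }|x|=r\text{ and }u\ge0\text{ is }4r\text{-harmonic}.\tag{5}$$

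Let $p_r(x)=P_x(T_r<T_0)$. We claim the reverse bound
$$p_{2^n}(x)\le Cp_{2^n}(e)\qquad(|x|=1,\ n\ge1).\tag{6}$$
The function $g(r)=p_r(e)$, $r\ge1$, is positive and nonincreasing, and $p_r(se)=g(r/s)$. Harnack's inequality gives $g(2^{n-1})\le C_0g(2^n)$ for all $n\ge1$, with $C_0$ independent of $\eta$.

By (4), scaling and the strong Markov property, we can fix $\eta$ so that $P_x(T_{2^k}\le\tau_\eta)\le(2C_0)^{-k}$ for all $k$. If $w\in K_\eta$, $|w|\le2^{k+1}$ and $k<n$, then
$$p_{2^n}(w)\le C_\eta\, g(2^{n-k-1})\le C_\eta C_0^{k+1}g(2^n).$$
The first inequality is trivial for $k=n-1$ and follows from Harnack's inequality otherwise. Splitting according to the events $\{T_{2^k}\le\tau_\eta<T_{2^{k+1}}\}$ gives
$$p_{2^n}(x)\le(2C_0)^{-n}+\sum_{k<n}(2C_0)^{-k}C_\eta C_0^{k+1}g(2^n).$$
Since $g(2^n)\ge C_0^{-n}$, this proves (6).

Now let $u(x)=E_x[f(Z_{T_1});T_1<T_0]$. Let $m_n$ and $M_n$ be the infimum and supremum of $u/p_1$ on $\{|x|=4^{-n}\}$. Both $u-m_np_1$ and $M_np_1-u$ are nonnegative and $4^{-n}$-harmonic. Apply (5) to each with $r=4^{-n-1}$, divide by $p_1$ using the rescaled form of (6), and add. We obtain
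$$(m_{n+1}-m_n)+(M_n-M_{n+1})\ge c(M_n-m_n),$$
where both terms on the left are nonnegative. So $m_n$ and $M_n$ have a common limit $\pi(f)$.

### Step 3. Solutions from the vertex

Take any solution from $0$. By (3), $T_1<\infty$. Decompose the path before $T_1$ at the ends of its successive passages from $0$ to the sphere of radius $4^{-n}$. Let $\mu_n$ be the expected counting measure of these endpoints. Step 1 gives
$$Ef(Z_{T_1})=\mu_n(u),\qquad 1=\mu_n(p_1).$$
Thus $Ef(Z_{T_1})\in[m_n,M_n]$ for every $n$, so it equals $\pi(f)$. By scaling, $Z_{T_r}$ has the same law $\pi_r$ for all solutions from $0$.

Fix $\lambda>0$ and a bounded continuous $f$. Let $\Delta$ be the diameter of the set of values of $E\int_0^\infty e^{-\lambda t}f(Z_t)dt$ over all solutions from $0$. Split this integral at $T_r$ and at the next visit to $0$. By (3), dropping the first part and replacing $e^{-\lambda T_r}$ by $1$ costs $O(r^2)$. The middle part then has a determined expectation. With $w(x)=E_xe^{-\lambda T_0}$, we get
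$$\Delta\le Cr^2+\pi_r(w)\Delta .$$
Tightness gives $\sup_{|x|=1}w(x)<1$. The last bound in (3) then gives $1-w(x)\ge c|x|$ for $|x|\le1$. Hence $\Delta\le Cr$ for all small $r$, and $\Delta=0$.

Together with Step 1, this determines the one-dimensional distributions from every starting point. Uniqueness in law and the strong Markov property follow in the usual way [SV, §6.2]. Continuity in $z$ follows from Lemma 6. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

By Theorem 1(a) and the Yamada–Watanabe theorem, it suffices to prove pathwise uniqueness. Let $Z,Z'$ have the same starting point and noise. Then $D=Z'-Z$ is absolutely continuous, and almost everywhere
$$\dot D=-R\xi,\qquad \xi_i=1/Z^i-1/Z'^i .$$
Since $\xi_i$ has the sign of $D_i$, for $\lambda,\mu>0$ we have
$$\frac d{dt}\big(\lambda|D_1|+\mu|D_2|\big)\le(\mu|\gamma|-\lambda\alpha)|\xi_1|+(\lambda|\beta|-\mu\delta)|\xi_2|.$$
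If $|\beta\gamma|\le\alpha\delta$, both coefficients can be made nonpositive, so $D\equiv0$.

For arbitrary parameters, suppose $Z_t=Z'_t\ne0$, say with $Y_t>0$. Near time $t$ we have $|\xi_2|\le C|D_2|$. Choose $\lambda\alpha\ge\mu|\gamma|$ and apply Gronwall's lemma. The solutions agree slightly beyond $t$, and therefore up to $T_0$.

It remains to treat $\beta\gamma>\alpha\delta$ with $|\rho|<1$. Then $\beta,\gamma>0$, because $R$ is completely-S. Lépingle observed in his setting that uniqueness in law would suffice. We use the classical device, familiar from Le Gall's work, of taking the maximum of two solutions.

On a maximal open interval where $D_1,D_2>0$, both are decreasing, yet one vanishes at the left endpoint. So there is no such interval. The same applies to $-D$, and hence $D_1D_2\le0$ at all times. With $O=\{t:D_1(t)>D_2(t)\}$, it follows that
$$\hat Z:=(X\vee X',\,Y\wedge Y')=Z+D\,1_O .$$
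The function $\hat Z-Z=(D_1^+,-D_2^-)$ is absolutely continuous, with derivative $\dot D1_O$ almost everywhere. So $\hat Z$ also solves (1).

By Theorem 1, the processes $Z$, $Z'$ and $\hat Z$ have the same law. Ordered random variables with the same law are equal almost surely. Thus $X=X\vee X'=X'$, and likewise $Y=Y'$. ∎

## 5. Proof of Theorem 3

We average over the angular motion, in the manner of Khasminskii, and then use McKean's martingale argument as in [L].

Put $s=x+y$ and $u=x/s$. Direct differentiation gives
$$s^2\mathcal L\log s=k(u):=\frac{\alpha+\gamma}u+\frac{\beta+\delta}{1-u}-1-\rho .$$
It also gives $s^2\mathcal L[g(u)]=\mathcal Ag(u)$, where
$$\mathcal Ag=\frac q2g''+\Big(\alpha\frac{1-u}u-\delta\frac u{1-u}+\beta-\gamma+(1+\rho)(2u-1)\Big)g'=\frac{(qmg')'}{2m}.$$

Define $g$ by
$$g'(u)=\frac2{q(u)m(u)}\int_0^u(\Lambda-k)m\,dv,$$
so that $\mathcal Ag=\Lambda-k$. Near $0$ the integrand is $v^{2\alpha-1}\phi(v)$ with $\phi$ smooth, and
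$$u^{-2\alpha}\int_0^uv^{2\alpha-1}\phi(v)\,dv=\int_0^1t^{2\alpha-1}\phi(ut)\,dt$$
is smooth. The same argument applies at $1$, because $\int_0^1(\Lambda-k)m=0$. So $g$ is smooth on $[0,1]$.

The function $F=\log s+g(u)$ is therefore smooth on $S\setminus\{0\}$, and $F-\log s$ is bounded. With $\tau_t=\int_0^t(X_v+Y_v)^{-2}dv$, Itô's formula gives
$$F(Z_t)=F(z)+M_t+\Lambda\tau_t\qquad(t<T_0),$$
where $M$ is a continuous local martingale with $\langle M\rangle\le C\tau$.

We have $\tau_{T_0}=\infty$ almost surely. Otherwise $F(Z_t)$ would have a finite limit, so $X+Y$ would stay bounded and bounded away from zero. That would force $T_0=\infty$ and $\tau_\infty=\infty$. Consequently $M_t/\tau_t\to0$ and
$$\frac{\log(X_t+Y_t)}{\tau_t}\to\Lambda\qquad(t\uparrow T_0).$$

*(a) and (b).* If $\Lambda<0$, then $T_0=\int_0^{T_0}(X+Y)^2d\tau<\infty$. If $\Lambda\ge0$, then $T_0<\infty$ would force $M_t\to-\infty$, which a continuous local martingale cannot do. If $\Lambda>0$, the displayed limit gives $|Z_t|\to\infty$.

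If $\Lambda=0$ and $|\rho|<1$, the identity $z\cdot\nabla F(z)=1$ gives $\langle M\rangle\ge c\tau$. So $M$ oscillates between $-\infty$ and $+\infty$.

*(c).* Define $j$ by $j'(u)=\frac2{q(u)m(u)}\int_u^1m$. Then $j$ is smooth on $(0,1]$, $\mathcal Aj=-1$, and $j'\asymp u^{-2\alpha}$ near $0$. Start at any rational time before $T_0$ at which $X>0$. From then on, $j(X/(X+Y))+\tau$ is a local martingale until $X$ vanishes.

If $\alpha<1/2$, then $j$ is bounded, so $\tau$ has a finite expected increment over this period. Since $\tau_{T_0}=\infty$, the process $X$ vanishes before $T_0$. If $\alpha\ge1/2$, then $j(0+)=-\infty$, and a zero before $T_0$ would send the local martingale to $-\infty$. The argument for $Y$ is symmetric. ∎

To obtain (2), let $\rho=0$. Since $\int(\mathcal Ag)m=0$ for every smooth $g$, we may replace $\log s$ by $\log|z|=\log s+\frac12\log q(u)$ when computing $\Lambda$. With $\tan\vartheta=x/y$, this shows that $\Lambda$ has the sign of
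$$\int_0^{\pi/2}(\alpha+\delta+\beta\tan\vartheta+\gamma\cot\vartheta)\sin^{2\alpha}\vartheta\,\cos^{2\delta}\vartheta\;e^{2(\beta-\gamma)\vartheta}\,d\vartheta .$$
In the symmetric case this equals $\alpha\big[\Gamma(\alpha+\frac12)^2+\beta\,\Gamma(\alpha)^2\big]/\Gamma(2\alpha+1)$.

## 6. Proof of Theorem 4

As $\varepsilon\to0$, solutions approach reflected Brownian motion. For that process, a round trip between the edges multiplies a small separation by $ab$. This mechanism, the use of an $h$-transform, and the condition on $(a,b)$ come from [BB].

Non-uniqueness for the limit does not by itself imply non-uniqueness for $\varepsilon>0$. We therefore prove a growth estimate that is stable under the approximation (Lemma 8), and construct two solutions from it.

### 6.1 Preliminaries

Write the equation as $Z=z+W+R_0L$, with $L^i=\varepsilon\int ds/Z^i$. We also allow $\varepsilon=0$. In that case $L^i$ is continuous and nondecreasing, starts at $0$, and increases only when $Z^i=0$. In both cases $\int_0^tZ^idL^i=\varepsilon t$.

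A *pair* consists of two such processes $Z,Z'$ with the same $W$, in a common filtration. We put $D=Z'-Z$. Hitting times refer to $Z$.

On every interval $[s,t]$,
$$\operatorname{osc}Z+\operatorname{osc}L\le C\big(\operatorname{osc}W+\theta\big),\qquad\theta=\sqrt{\varepsilon(t-s)},\tag{7}$$
with $C$ independent of $\varepsilon$. Indeed, up to the last time at which $X\le\theta$, the increase of $L^1$ is at most $\theta+\operatorname{osc}W$, because $a>0$. On the rest of the interval it is at most $\theta$. The same argument bounds the increase of $L^2$, with the extra term $b\operatorname{osc}L^1$.

Put $\varphi=\arctan a$, $\psi=\arctan b$ and $\kappa=\frac2\pi(\psi-\varphi)\in(0,1)$. In the usual polar coordinates let
$$f_s=r^s\cos(\varphi+s\vartheta),\qquad g_s=r^s\cos\big(\psi-s(\tfrac\pi2-\vartheta)\big).$$
These functions are harmonic, and comparable to $r^s$ for $s$ near $\kappa$. Moreover $(a,1)\cdot\nabla f_s=0$ on $\{y=0\}$, and $(1,-b)\cdot\nabla g_s=0$ on $\{x=0\}$.

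The function $h=f_\kappa=g_\kappa$, introduced in [VW], satisfies both boundary conditions, and $|\nabla h|=\kappa r^{\kappa-1}$. Let $H_M=\inf\{t:h(Z_t)=M\}$.

The boundary conditions give $|\mathcal Lh|\le C\varepsilon r^{\kappa-2}$. So for $0<p<1$ and $\varepsilon\le\varepsilon(p)$ we have $\mathcal Lh^p\le-c_pr^{p\kappa-2}$, with $c_p$ independent of $\varepsilon$. Hence $h(Z)^p$ is a supermartingale up to $T_0$, and
$$P(H_1<T_0)+c_pE[H_1\wedge T_0]\le h(z)^p\qquad\text{if }h(z)\le1.\tag{8}$$
This holds for $\varepsilon=0$ too. By scaling, $T_0<\infty$ almost surely.

Let $\mathcal P_\varepsilon$ be the set of laws of $(Z,Z',W)$ for pairs started at $(z,0)$ with $h(z)=1$. By (7), any sequence $P_n\in\mathcal P_{\varepsilon_n}$ with $\varepsilon_n\to0$ is tight. Its limits lie in $\mathcal P_0$, because $\int Z^idL^i$ passes to the limit. In particular, $\mathcal P_0$ is compact.

### 6.2 Reflected pairs separate

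Fix $\lambda>1$ and let $\sigma=\inf\{t:h(Z'_t)>\lambda h(Z_t)\}$.

**Lemma 7.** For every $P\in\mathcal P_0$, we have $M\,P(\sigma<H_M<T_0)\uparrow1$ as $M\uparrow\infty$.

*Proof.* By Itô's formula and (7), $h(Z_{t\wedge T_0})$ is a martingale. Let $Q$ be the measure on canonical path space with this density process. Under $Q$ we have $T_0=\infty$, and $H_M<\infty$ for all $M>1$. The quantity in the lemma equals $Q(\sigma<H_M)$. So we must show that $Q(\sigma<\infty)=1$.

**Step 1. Almost surely under $P$, $D\ne0$ before $T_0$.**

First, *if $Z^i=0$ at a stopping time, then $L^i$ increases immediately afterwards*, and likewise for $Z'$. Otherwise, apply the one-dimensional Skorokhod formula to the other coordinate $j$. The subsequent Brownian increments $B$ would satisfy $B^i_t\ge-a\sup_{v\le t}|B^j_v|$ for all small $t$. By scaling and Blumenthal's law, this has probability zero.

Put $V=R_0^{-1}D=V_0+L'-L$. Suppose $D$ first vanishes at a time $\chi<T_0$. Some coordinate $Z^i_\chi=Z'^i_\chi$ is positive, so $V^i=0$ near $\chi$. Let $[s,\chi]$, with $s<\chi$, be the maximal interval ending at $\chi$ on which $V^i=0$.

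Since $D_s\ne0$, $V^i_s=0$ and $a,b\ne0$, we have $Z^i_s\ne Z'^i_s$. Thus at most one of $L^i,L'^i$ moves near $s$, and $V^i$ is monotone there. It follows that $s$ is either $0$ or the first zero of $V^i$ after some rational time. These form a countable family of stopping times.

In either case exactly one of $Z^i_s,Z'^i_s$ is zero: by maximality if $s>0$, and because $Z'_0=0$ if $s=0$. By the first paragraph, $V^i$ is not constant immediately after $s$. This is a contradiction.

**Step 2. For some $\eta>0$, $Q$-almost surely $|D_t|\ge\eta|Z_t|$ at arbitrarily large times.**

Fix $t$ and put $\zeta=\inf\{v\ge t:|D_v|\ge\eta|Z_v|\}$. The events $\{\zeta=\infty\}$ increase with $t$. By Lévy's zero–one law, it suffices to find $\eta$ such that $Q(\zeta=\infty\mid\mathcal F_t)\le1/2$ for every $t$. We work conditionally on $\mathcal F_t$. The constants below are uniform in small $\eta$.

Let $\tau_0$ be the first time from $t$ on at which $Y\wedge Y'=0$. Let $\tau_1$ be the next time at which $X\wedge X'=0$, and continue alternately.

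Take $s=\kappa+\omega$ with $\omega>0$ small. Under $P$, $f_s(Z)$ is a supermartingale until $X=0$, and $g_s(Z)$ is one until $Y=0$. So $h(Z)$, run from any stopping time until $Z$ hits a given edge, is conditionally bounded in $L^{s/\kappa}$. It is therefore uniformly integrable, and all $\tau_n$ are finite under $Q$.

If $\tau_n<\zeta$, then $Z_{\tau_n}$ lies within an angle $O(\eta)$ of the corresponding edge. Using $f_s$ and $g_s$ alternately, we get
$$E^Q\big[|Z_{\tau_{n+k}}|^\omega;\ \tau_{n+k}<\zeta\mid\mathcal F_{\tau_n}\big]\le C\big[(1+C\eta)\mu(s)\big]^{k/2}|Z_{\tau_n}|^\omega,\tag{9}$$
where
$$\mu(s)=\frac{g_s}{f_s}\Big|_{x=0}\cdot\frac{f_s}{g_s}\Big|_{y=0}=\frac{\cos\varphi\cos\psi}{\cos(\varphi+s\pi/2)\cos(\psi-s\pi/2)}.$$
We have $\mu(\kappa)=1$ and $\mu'(\kappa)=\frac\pi2(b-a)<\log(ab)$. Fix $\omega$ so small that $\mu(s)<(ab)^\omega$.

For even $n$, the processes $Y$ and $Y'$ solve the same one-dimensional reflection equation on $[\tau_n,\tau_{n+1}]$, and $D_1-aD_2$ is constant there. Call stage $n$ *good* if $Y=Y'$ at $\tau_{n+1}$. For odd $n$, the constant quantity is $D_2+bD_1$, and good means $X=X'$ at $\tau_{n+1}$.

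A good stage following a good stage changes $D$ from $(0,v)$ to $(-av,0)$, or from $(v,0)$ to $(0,bv)$.

Put $u_n=|D_{\tau_n}|/|Z_{\tau_n}|$, which is positive by Step 1. Let $G_n$ be the event that $\tau_n<\zeta$ and stages $0,\dots,n-1$ are good. By (9), there is $\theta<1$ such that for small $\eta$ and $n\ge1$,
$$E^Q\big[(u_n/u_{n+k})^\omega;\ G_{n+k}\mid\mathcal F_{\tau_n}\big]\le C\theta^k.\tag{10}$$

We also have
$$Q(\text{stage }n\text{ is not good}\mid\mathcal F_{\tau_n})\le Cu_n^{1/4}\qquad\text{on }\{\tau_n<\zeta\}.\tag{11}$$
To see this, take $n$ even, scale so that $|Z_{\tau_n}|=1$, and write $u=u_n$. Then $Y,Y'\le u$ at $\tau_n$. With $P$-probability at least $1-Cu^{1/2}$, during the next $u$ units of time $W^2$ drops by $u$ and $\operatorname{osc}W\le u^{1/4}$. On this event, (7) shows that $X$ and $X'$ stay positive, so $Y$ and $Y'$ merge. It also shows that the conditional density of $Q$ is at least $1-Cu^{1/4}$. This proves (11) for even $n$, and odd $n$ is symmetric.

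By (10), for each $j\ge0$ the expected number of $n\ge1$ such that $G_n$ holds and $u_n\in(2^{-j-1}\eta,2^{-j}\eta]$ is at most $C$. Summing (11) gives
$$\sum_{n\ge0}Q(G_n,\ \text{stage }n\text{ is not good})\le C\eta^{1/4}.$$
Also $Q(\bigcap_nG_n)=0$, by (10) with $n=1$, since $u_1>0$ and $u_{1+k}\le\eta$ on $G_{1+k}$. Hence $Q(\zeta=\infty)\le C\eta^{1/4}\le1/2$ for small $\eta$.

**Step 3. Conclusion.**

The process $h(Z')$ is a $P$-submartingale. To check this, apply Itô's formula to $F(h(Z'))$, where $F$ is smooth, convex and zero near $0$, and let $F$ tend uniformly to the identity. Thus $U=h(Z')/h(Z)$ is a local $Q$-submartingale. It is bounded up to $\sigma$, so $\langle U\rangle_\sigma<\infty$ almost surely under $Q$.

The process $Z'$ spends zero time at $0$, by the occupation formula. Elsewhere,
$$\frac{d\langle U\rangle}{dt}=\frac{|\nabla h(Z')-U\nabla h(Z)|^2}{h(Z)^2}.$$
This expression is homogeneous of degree $-2$ in $(Z,Z')$, and it tends to infinity as $Z'\to0$ with $|Z|=1$. It vanishes only if $\nabla\log h(Z')=\nabla\log h(Z)$. That forces $Z'=Z$: the argument $(1-\kappa)\vartheta-\varphi$ of this gradient determines $\vartheta$, and its length then determines $r$. By compactness,
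$$\langle U\rangle_\sigma\ge c\int_0^\sigma1_{\{|D|\ge\eta|Z|/2\}}\,\frac{dt}{|Z|^2}.$$

Consider any finite stopping time at which $|D|\ge\eta|Z|$, and let $r=|Z|$ at that time. By (7), with conditional probability bounded below, both paths move by less than $\eta r/10$ during the next $r^2$ units of time. This holds under $Q$ as well as $P$, since the conditional density is bounded below on that event.

By Step 2 and the conditional Borel–Cantelli lemma, the last integral taken over $[0,\infty)$ is infinite. Hence $\sigma<\infty$ almost surely under $Q$. ∎

### 6.3 A growth estimate for $\varepsilon>0$

**Lemma 8.** There are $p\in(0,1)$ and $M_1>1$ such that, for all small $\varepsilon>0$ and all $P\in\mathcal P_\varepsilon$,
$$E\big[(h(Z'_{T_0})\wedge M_1)^p;\ T_0<H_{M_1}\big]\ge2 .$$

*Proof.* Consider first a pair with $h(Z'_0)=1$ and $h(Z_0)=1/\lambda$. By (7), there is $t_0>0$ such that $h(Z')\ge1/2$ on $[0,t_0]$ with probability at least $3/4$. By (8) with exponent $1/2$, we have $P(T_0\ge H_1\wedge t_0)\le C\lambda^{-1/2}$. So we can fix $\lambda\ge512$ such that, for all small $\varepsilon$, every such pair satisfies
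$$P\big(T_0<H_1,\ h(Z'_{T_0})\ge1/2\big)\ge1/2.\tag{12}$$

Let $O_M$ be the set of paths for which there are $s<t$ with
$$h(Z'_s)>\lambda h(Z_s),\qquad\max_{[0,s]}h(Z)<M<h(Z_t),\qquad\min_{[0,t]}h(Z)>0 .$$
This set is open and contained in $\{\sigma<H_M<T_0\}$. Under $P\in\mathcal P_0$ the two events agree almost surely, since before $T_0$ the process $h(Z)$ is a martingale with strictly increasing bracket.

By Lemma 7, the open sets $\{P\in\mathcal P_0:MP(O_M)>1/2\}$ increase with $M$ and cover the compact set $\mathcal P_0$. So one value of $M$ works for all of $\mathcal P_0$. By the convergence statement in §6.1, $MP(O_M)>1/2$ also holds on $\mathcal P_\varepsilon$ for small $\varepsilon$.

Choose $p\in[1/2,1)$ with $M^{p-1}\ge1/2$, and require $\varepsilon\le\varepsilon(p)$. Since $h(Z)^p$ is a supermartingale up to $T_0$,
$$E\big[h(Z_\sigma)^p;\ \sigma<H_M\wedge T_0\big]\ge M^pP(O_M)\ge1/4 .$$
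At time $\sigma$ we have $h(Z')=\lambda h(Z)$. Apply the rescaled form of (12) there, and take $M_1=\lambda M$. The expectation in the lemma is at least $\frac12(\lambda/2)^p\cdot\frac14\ge2$. ∎

### 6.4 Two solutions from the corner

Fix $\varepsilon>0$ small enough for Lemma 8 and for (8) with the same $p$. Pairs exist from any two points, measurably in those points: take the solutions of Theorem 1 conditionally independent given $W$, as in the Yamada–Watanabe construction.

Let $h_0=\min_{|x|=1}h(x)$ and let $\eta>0$ be small. We build two $\eta$-solutions with the same noise, started at $\eta\mathbf 1$ and $0$, in rounds.

At the start of a round, one particle is at the corner and the other is called the *leader*. Run them as a pair until the leader reaches the corner. The other particle then becomes the leader. If its value of $h$ is below $h_0\eta^\kappa$, add $\eta\mathbf 1$ to its position.

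Such a jump occurs only within distance $\eta$ of the corner, and it raises $h$ to at least $h_0\eta^\kappa$. So each leader starts at least a fixed distance from $0$. By (7), the rounds do not accumulate.

Let $s_n$ be the leader's value of $h$ at the start of round $n$. Let $N$ be the first round in which the leader's value of $h$ is at some time at least $1$. Put
$$w_n=(s_n\wedge1)^p\,1_{\{n\le N\}},\qquad J=\sum_nEw_n .$$
By (3), each round has conditional probability at least $c\eta$ of reaching $\{h\ge1\}$. So $EN<\infty$ and $J<\infty$. By (8), $P(N=n)\le Ew_n$, so $J\ge1$.

On $\{s_n\le1/M_1\}$, Lemma 8 and scaling show that the conditional expectation of $w_{n+1}$ is at least $2w_n$. Therefore $J\ge2\sum_nE[w_n;s_n\le1/M_1]$, and so
$$\sum_nP(n\le N,\ s_n>1/M_1)\ge J/2\ge1/2 .$$
By (3), a round with $s_n>1/M_1$ reaches $\{h\ge1\}$ with conditional probability bounded below, independently of $\eta$. Hence
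$$P(s_N>1/M_1)\ge c_0>0,$$
with $c_0$ independent of $\eta$.

On this event, the particles are at distance at least some fixed $c_1>0$ at the start of round $N$. Before that time, $h(Z)\wedge h(Z')<1$. So for every $t$, the event
$$F_t=\Big\{\sup_{[0,t]}|Z-Z'|\ge c_1\Big\}\cup\Big\{\sup_{[0,t]}\big(h(Z)\wedge h(Z')\big)\le1\Big\}$$
has probability at least $c_0$. This event is closed under locally uniform convergence.

Let $\eta\to0$. Lemma 6 gives two solutions of (1) from $0$, with the same Brownian motion, such that $P(F_t)\ge c_0$ for all $t$. If they were equal almost surely, (3) would give $P(F_t)\to0$. So pathwise uniqueness fails from $0$.

From any other point, run one solution until $T_0<\infty$ and continue with this pair. Finally, $W$ is a function of $Z$, so Theorem 1 determines the joint law of $(Z,W)$. A strong solution would force every solution to be the same function of $W$, which would give pathwise uniqueness. Hence no strong solution exists. ∎
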